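\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\wgd}{w.gl.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rb}{\overline R}

\begin{document}

\title[Nilpotent elements and weak global dimension]
{Nilpotent elements in rings of finite weak global dimension}
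\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of an arbitrary commutative ring $R$ such that $R/I$ has
flat dimension at most $n$. We prove that
$I^{n(q-1)+1}\subseteq I^{[q]}+pR$ for every power $q>\max(n,2)$ of a prime
$p$. It follows that some commutative rings embed in no commutative ring of
finite weak global dimension. We also prove a descent theorem for the
Frobenius map in finite weak global dimension. We deduce that the nilradical
of a commutative ring of weak global dimension at most three is torsion-free.
In particular, such a ring is reduced if its characteristic is positive.
\end{abstract}

\maketitle

\section{Introduction}

A ring of weak global dimension at most one is reduced, because its
localizations at prime ideals are valuation domains. A coherent local ring of
finite weak global dimension is a domain, by a theorem of Bertin \cite{Be}.
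Osofsky \cite{O} showed that coherence cannot be dropped, by constructing a
local ring of finite global dimension with zero divisors. She also proved that
a chain ring with zero divisors has infinite weak global dimension. Glaz
\cite{G} took up the problem for Gaussian rings, the rings over which the
content of polynomials is multiplicative. The answer was conjectured by
Bazzoni and Glaz \cite{BG}.

\begin{theorem}[Donadze--Thomas \cite{DT}]
A Gaussian ring of finite weak global dimension is reduced, and hence has weak
global dimension at most one.
\end{theorem}

Recently Zhang \cite{Z} showed that the finitistic weak dimension of a
Gaussian ring is at most two, extending a theorem of Couchot \cite{C} on
arithmetical rings. These proofs depend on special properties of a local
Gaussian ring. For example, the square of a finitely generated ideal is
generated by the square of one element, and the elements of square zero form
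an ideal of square zero (see \cite{BG}). In this paper we remove the
structural hypothesis.

\begin{Question}
What does finite weak global dimension alone say about the nilpotent elements
of a commutative ring?
\end{Question}

Our first theorem shows that versions of the two properties just mentioned
follow from finiteness of the flat dimension. We write $I^{[q]}$ for the ideal
generated by the $q$-th powers of all elements of $I$.

\begin{theorem}\label{A}
Let $I$ be an ideal of a commutative ring $R$ with $\fd_R(R/I)\le n$. Let
$q>2$ be a power of a prime $p$ with $n<2q-2q/p$ (for instance, $q>n$). Then
\[
I^{\,n(q-1)+1}\subseteq I^{[q]}+pR .
\]
\end{theorem}

The exponent cannot be lowered, as the ideal $(X_1,\dots,X_n)$ of
$\FF_p[X_1,\dots,X_n]$ shows. For Noetherian rings of characteristic $p$,
containments of this type come from the Peskine--Szpiro theorem, by localizing
at associated primes and counting the generators of a reduction; see Hochster
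and Huneke \cite[Section 2]{HH}. None of these tools is available here, and
$I$ need not be finitely generated. One consequence is that
$\FF_p[X_1,X_2,\dots]/(X_1^2,X_2^2,\dots)$ is not a subring of any commutative
ring of finite weak global dimension (Corollary \ref{kernel}).

Up to dimension three we can exclude nilpotent torsion elements altogether.

\begin{theorem}\label{B}
Let $R$ be a commutative ring with $\wgd R\le3$. Then the nilradical of $R$ is
torsion-free as an abelian group. In particular, if $R$ has positive
characteristic, then $R$ is reduced.
\end{theorem}

We have not been able to decide whether Theorem \ref{B} holds in every finite
weak global dimension, and it says nothing about $\mathbb Q$-algebras. Thus it
does not contain the theorem of Donadze and Thomas. Theorem \ref{A} and the
results of Sections 3 and 4 hold in all finite dimensions.

The method is as follows. The Frobenius twist of a free module $V$ is the Tate
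cohomology of a cyclic group acting on $V^{\otimes p}$. This idea goes back to
Steenrod; see \cite[Section III.1]{NS} for a modern form. For a complex, the
copies of the twist in neighbouring Tate degrees can interfere with one
another. We separate them by letting the affine group of $\FF_q$ act on the
$q$-th tensor power, and by using a shifted cyclic subgroup, in the sense of
Carlson \cite{Ca}, which is adapted to the action of $\FF_q^\times$. Actions
of elementary abelian groups on such tensor powers are used by Coulembier and
Flake \cite{CF} in their work on higher Frobenius functors for tensor
categories. Our construction shows that the Frobenius pullback of a bounded
flat complex is controlled by a tensor power of the complex. Theorem \ref{A}
follows at once. It also follows that long composites of maps with zero tensor
square vanish modulo $p$. In dimension three, the transition maps on Koszul
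homology turn out to have zero tensor square, and this leads to Theorem
\ref{B}.

In Section 2, we collect some facts on complexes. In Section 3, we compare
tensor powers with Frobenius pullbacks. In Section 4, we prove Theorem
\ref{A}, its corollaries and the descent theorem. In Section 5, we study
Koszul homology in dimension three, and in Section 6 we prove Theorem \ref{B}.

All rings other than group algebras are commutative with identity. The letter
$p$ denotes a prime, $q=p^e$ is greater than $2$, and $n\ge1$. We put
$\Rb=R/pR$. For a complex $X$ of $R$-modules, $F^eX\in D(\Rb)$ is the derived
base change of $X$ along the ring homomorphism $R\to\Rb$, $r\mapsto r^q$. On
flat modules it is the ordinary base change.

\section{Preliminary Results}

Complexes are graded homologically, and $\sup X$ is the supremum of the $i$
with $H_i(X)\ne0$. We call $X$ \emph{$a$-connective} if $H_i(X)=0$ for $i<a$.
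A morphism in $D(R)$ from an $a$-connective complex to a complex $Y$ with
$\sup Y<a$ is zero. We write $\fd X\le a$ if $X$ is quasi-isomorphic to a
bounded complex of flat modules in degrees at most $a$. If $\wgd R\le n$, then
\begin{equation}\label{sup}
\sup(X\lt Y)\le\sup X+\sup Y+n .
\end{equation}

\begin{Definition}
A morphism $f$ in $D(R)$ is \emph{phantom} if $f\lt E$ is zero on homology for
every complex $E$.
\end{Definition}

\begin{lemma}\label{phantom}
If $\fd X\le a$ and $Y$ is $(a+1)$-connective, then every morphism $X\to Y$ is
phantom.
\end{lemma}
\begin{proof}
Truncating a free resolution, represent $X$ by a bounded complex in degrees at
most $a$ which is free below degree $a$ and flat in degree $a$. By Lazard's
theorem this is a direct limit of bounded complexes $P$ of finite free modules
in degrees at most $a$. Every class in $H_*(X\lt E)$ comes from some
$H_*(P\otimes E)$, and every morphism $P\to Y$ is zero.
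\end{proof}

\begin{lemma}\label{ghost}
\begin{itemize}
\item[(i)] Let $X^0\to\cdots\to X^c$ be morphisms of complexes which respect
given filtrations with $c$ quotients. If each morphism is zero on $H_m$ of
each quotient, then the composite is zero on $H_m$.
\item[(ii)] Let $\Gamma$ be a group and $W$ a complex of $R[\Gamma]$-modules
with at most $c$ non-zero homology modules, all killed by an ideal $I$ of $R$.
Then every element of $I^c$ acts on $W$ as zero in $D(R[\Gamma])$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each morphism lowers the induced filtration on $H_m$ by one step.

(ii) An element of $I$ acts as zero on $H_i(W)[i]$, so its action on
$\tau_{\ge i}W$ factors through $\tau_{\ge i+1}W$. Now use induction on $c$.
\end{proof}

\begin{lemma}\label{countable}
Let $\wgd R\le n$. Every finite subset of $R$ lies in a countable subring $R'$
with $\wgd R'\le n$. Every $R'$-module has projective dimension at most $n+1$.
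\end{lemma}
\begin{proof}
The condition $\wgd R\le n$ says that $\Tor_{n+1}^R(R/I,R/J)=0$ for all
finitely generated ideals $I,J$. Since $\Tor$ commutes with direct limits of
rings, each countable subring $R_i$ lies in a countable subring $R_{i+1}$ such
that all the maps
\[
\Tor^{R_i}_{n+1}(R_i/I,R_i/J)\to
\Tor^{R_{i+1}}_{n+1}(R_{i+1}/IR_{i+1},R_{i+1}/JR_{i+1}),
\]
with $I,J$ finitely generated, are zero. Take $R'=\bigcup R_i$. A cyclic
$R'$-module has a countably presented flat $n$-th syzygy, and such a module
has projective dimension at most one \cite{J}. The global dimension is
computed on cyclic modules.
\end{proof}

The next lemma is a form of the known fact that Frobenius kills the higher
homotopy of a simplicial ring; see \cite[Section 11]{BS} and
\cite[Corollary 4.1.12]{BBST}.

\begin{lemma}\label{kill}
Let $K$ and $K'$ be the Koszul complexes on $f_1,\dots,f_s$ and on
$f_1^q,\dots,f_s^q$, so that $F^eK=K'\otimes\Rb$. Let $K'\to K$ be the map of
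DG algebras given by $e_i\mapsto f_i^{q-1}e_i$. Then the composite
\[
F^e(\tau_{\ge1}K)\to F^eK\to K\otimes\Rb
\]
factors in $D(\Rb)$ through a $q$-connective complex.
\end{lemma}
\begin{proof}
Resolve $\mathbb Z$ by a simplicial polynomial algebra over
$\mathbb Z[X_1,\dots,X_s]$. Its base change $K_\bullet$ along
$X_i\mapsto f_i$ is a simplicial $R$-algebra which represents $K$. Consider
the map $F^eK_\bullet\to K_\bullet\otimes\Rb$, $r\otimes y\mapsto ry^q$. It is
the base change of a map between free $\FF_p[X_1,\dots,X_s]$-resolutions which
lifts the surjection $\FF_p[X_1,\dots,X_s]/(X_1^q,\dots,X_s^q)\to\FF_p$. Hence
it represents $K'\otimes\Rb\to K\otimes\Rb$.

Represent $\tau_{\ge1}K\to K$ by $W_\bullet\to K_\bullet$, where $W_\bullet$
is a degreewise free simplicial module. The composite factors through
$\Sym^q(W_\bullet\otimes\Rb)$. This is $q$-connective, by the formula
$\mathbf L\Sym^q(M[1])\simeq(\mathbf L\Lambda^qM)[q]$ for connective $M$
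\cite[I.4.3.2.1]{I}.
\end{proof}

\section{Some results on tensor powers}

In this section $S$ is an $\FF_q$-algebra, and tensor products are taken over
$S$. Let $\Gamma$ be the group of affine permutations of $\FF_q$. It is
generated by the translations $t_a$ $(a\in\FF_q)$, which form a subgroup $G$,
and the dilations $s_\lambda$ $(\lambda\in\FF_q^\times)$. Set
\[
u=\sum_{a\in\FF_q^\times}a^{-1}t_a\in\FF_q[G].
\]
Since $q>2$, the augmentation of $u$ is zero, and so $u^p=0$. Moreover
$s_\lambda us_\lambda^{-1}=\lambda u$.

\begin{lemma}\label{free}
If $H$ is a proper subgroup of $G$, then $\FF_q[G/H]$ is a free module over
$\FF_q[u]/(u^p)$.
\end{lemma}
\begin{proof}
Let $\mathfrak r$ be the radical of the group algebra $\FF_q[G/H]$. Any
minimal system of generators $y_1,\dots,y_r$ of $\mathfrak r$ identifies this
algebra with $\FF_q[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$. So it suffices to
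show that the image of $u$ is not in $\mathfrak r^2$. Choose
$b\in\FF_q^\times$ such that the form $a\mapsto\Tr(ba)$ vanishes on $H$. It
defines a linear form on $\mathfrak r/\mathfrak r^2$, whose value on $u$ is
\[
\sum_{a\ne0}a^{-1}\Tr(ba)=\sum_{i=0}^{e-1}b^{p^i}\sum_{a\ne0}a^{p^i-1}=-b\ne0 .
\qedhere
\]
\end{proof}

For an $S[\Gamma]$-module $M$, let $M^{(w)}$ be the direct summand on which
every $s_\lambda$ acts as $\lambda^w$. Then $uM^{(w)}\subseteq M^{(w+1)}$. We
define a complex $T(M)$ by
\[
T_{2i}(M)=M^{(-ip)},\qquad T_{2i-1}(M)=M^{(1-ip)}\qquad(i\in\mathbb Z).
\]
The differential $T_j\to T_{j-1}$ is $u$ for even $j$ and $u^{p-1}$ for odd
$j$. The weight of $T_j$ is divisible by $q-1$ exactly when $j$ lies in
\[
J=\{0,\ 2q/p-1\}+(2q-2)\mathbb Z .
\]
The neighbours of $0$ in $J$ are $2q/p-1$ and $1-(2q-2q/p)$. Both are far from
$0$ when $q$ is large, and this is the purpose of the construction.

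We index the factors of a $q$-th tensor power by $\FF_q$, so that $\Gamma$
acts on it.

\begin{lemma}\label{tate}
Let $V$ be a flat $S$-module. Then $H_jT(V^{\otimes q})=0$ for $j\notin J$.
For $j\in J$, the rule $s\otimes v\mapsto sv^{\otimes q}$ defines a natural
isomorphism $F^eV\cong H_jT(V^{\otimes q})$. The kernels, images and cokernels
of the differentials are flat.
\end{lemma}
\begin{proof}
By Lazard's theorem we may assume that $V$ is free. Choose a basis, and write
$V^{\otimes q}=V_0\oplus V_1$. Here $V_0$ is spanned by the tensors
$b^{\otimes q}$ with $b$ in the basis, and $V_1$ by the other basic tensors.
The group $\Gamma$ acts trivially on $V_0$. So $T(V_0)$ has zero differential,
and it equals $V_0$ in the degrees in $J$ and zero elsewhere. As a $G$-module,
$V_1$ is a sum of modules $S[G/H]$ with $H\ne G$. By Lemma \ref{free}, the
periodic complex with terms $V_1$ and differentials $u,u^{p-1}$ is split
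exact. Hence so is its direct summand $T(V_1)$.

If $v=\sum s_bb$, then $v^{\otimes q}-\sum s_b^qb^{\otimes q}$ is an invariant
element of $V_1$. In each degree $j\in J$ it is therefore a cycle of $T(V_1)$,
and hence a boundary. This gives the asserted isomorphism, which is visibly
natural.
\end{proof}

Let $P$ be a complex of flat $S$-modules in degrees $0,\dots,n$, and let
$P_\bullet$ be the corresponding simplicial module. We denote by $W(P)$ the
normalized complex of the degreewise tensor power $P_\bullet^{\otimes q}$. It
is a complex of $S$-flat $S[\Gamma]$-modules in degrees $0,\dots,nq$. By the
Eilenberg--Zilber theorem it is naturally homotopy equivalent to
$P^{\otimes q}$ as a complex of $S$-modules.

Put $L=nq$ and $T_j=T_j(W(P))$. Let $Z_j$ and $B_j$ be the kernel of
$T_j\to T_{j-1}$ and the image of $T_{j+1}\to T_j$. We form the total
complexes
\begin{align*}
U(P)&=\mathrm{Tot}\,(T_L\to\cdots\to T_0\to\cdots\to T_{-L}),\\
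U'(P)&=\mathrm{Tot}\,(T_L\to\cdots\to T_1\to Z_0),\\
U''(P)&=\mathrm{Tot}\,(T_0/B_0\to T_{-1}\to\cdots\to T_{-L}).
\end{align*}
Lemma \ref{tate}, applied in each simplicial degree, gives $Z_0/B_0=F^eP$.
Thus we have a commutative square, natural in $P$:
\begin{equation}\label{square}
\begin{array}{ccc}
U'(P)&\longrightarrow&U(P)\\
{\scriptstyle\alpha}\big\downarrow&&\big\downarrow\\
F^eP&\stackrel{\beta}{\longrightarrow}&U''(P).
\end{array}
\end{equation}
The map $\alpha$ is surjective and $\beta$ is injective. For $z\in P_0$, the
element $z^{\otimes q}$ of $Z_0$ is a cycle of degree zero in $U'(P)$, and
$\alpha(z^{\otimes q})=1\otimes z$.

\begin{prop}\label{key}
Let $E$ be a complex of $S$-modules.
\begin{itemize}
\item[(i)] If $n<2q-2q/p$, then $\beta\lt E$ is injective on homology.
\item[(ii)] If $n<2q/p$, then $\alpha\lt E$ is surjective on homology.
\item[(iii)] Let $n<2q/p$, and let $f$ be a chain map between complexes of
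flat modules in degrees $0,\dots,n$. If $U(f)$ is phantom, then so is $F^ef$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Filter $\Coker\beta$ by canonical truncations in the index $j$. By Lemma
\ref{tate}, the quotients which are not acyclic are quasi-isomorphic to
$F^eP[j]$, with $j\in J$ and $-L<j<0$, or to $(T_{-L}/B_{-L})[-L]$. The former
have flat dimension at most $n+1-(2q-2q/p)\le0$. The latter is a complex of
flat modules in degrees at most $nq-L=0$. Hence $\fd\Coker\beta\le0$. By Lemma
\ref{phantom}, the connecting morphism $(\Coker\beta)[-1]\to F^eP$ is phantom,
which proves (i).

(ii) In the same way, $\Ker\alpha$ is built from $Z_L[L]$ and the complexes
$F^eP[j]$ with $j\in J$ and $0<j<L$. It is $n$-connective, since $L\ge n$ and
$2q/p-1\ge n$. So $F^eP\to(\Ker\alpha)[1]$ is phantom by Lemma \ref{phantom}.

(iii) As $2q/p\le2q-2q/p$, both (i) and (ii) apply. By (\ref{square}), the map
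$\beta\circ F^ef\circ\alpha$ factors through $U(f)$, and so it is phantom. Now
cancel $\alpha$ and $\beta$.
\end{proof}

\section{Ideals and rings of finite flat dimension}

We apply Section 3 to the faithfully flat $\Rb$-algebra
$S=\Rb\otimes_{\FF_p}\FF_q$. For a complex $P$ of flat $R$-modules we have
$F^e(P\otimes_RS)=(F^eP)\otimes_{\FF_p}\FF_q$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be a flat resolution of $R/I$ of length $n$, and let $z\in P_0$ lift
$1$. Let $W_R$ be the normalized complex of $P_\bullet^{\otimes_Rq}$. As a
complex of $R$-modules it is quasi-isomorphic to
$(R/I)\otimes_RP^{\otimes(q-1)}$. So its homology is killed by $I$ and lies in
degrees $0,\dots,n(q-1)$.

Let $x\in I^{n(q-1)+1}$. By Lemma \ref{ghost}(ii), $x$ acts on $W_R$ as zero
in $D(R[\Gamma])$. Since $W_R$ is $R$-flat, $x$ acts on
$W(P\otimes_RS)=W_R\otimes_RS$ as zero in $D(S[\Gamma])$. The construction of
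$U$ from $W$ is $S$-linear and preserves quasi-isomorphisms. Hence $x$ kills
the homology of $U(P\otimes_RS)$, and in particular the class of
$z^{\otimes q}$. By (\ref{square}) and Proposition \ref{key}(i), the class of
$x\otimes z$ is zero in $H_0(F^e(P\otimes_RS))=S/I^{[q]}S$. Therefore the
image of $x$ in $\Rb$ lies in $I^{[q]}S\cap\Rb=I^{[q]}\Rb$.
\end{proof}

\begin{corollary}\label{kernel}
Let $\wgd R\le n$ and $q>n$, and let $N$ be the ideal
$\{x\in R\mid px=x^q=0\}$. Then $N^{n(q-1)+2}=0$. If $pR=0$, then
$N^{n(q-1)+1}=0$. In particular, $\FF_p[X_1,X_2,\dots]/(X_1^2,X_2^2,\dots)$ is
not a subring of any commutative ring of finite weak global dimension.
\end{corollary}
\begin{proof}
Theorem \ref{A} gives $N^{n(q-1)+1}\subseteq pR$, and $pN=0$. For the last
assertion, the $X_i$ would lie in $N$, whereas $X_1\cdots X_d\ne0$ for all
$d$.
\end{proof}

Gabber and Ramero \cite[Proposition 2.1.7]{GR} obtain the conclusion of the
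next corollary for idempotent ideals whose tensor square is flat.

\begin{corollary}
If $I=I^2$ has finite flat dimension, then $I=I^{[p]}+pI$.
\end{corollary}
\begin{proof}
Theorem \ref{A} gives $I\subseteq I^{[p]}+pR$. Multiply by $I$.
\end{proof}

We also obtain Kunz's flatness theorem \cite{K} at the residue field of an
arbitrary local ring.

\begin{corollary}
Let $(R,\m,k)$ be a local ring of characteristic $p$ with $\fd_Rk<\infty$.
Then $H_i(F^ek)=0$ for all $i>0$.
\end{corollary}
\begin{proof}
The homology of $X=F^ek$ is bounded and is killed by $\m^{[q]}$. By Theorem
\ref{A}, applied to a large power of $p$, it is killed by a power of $\m$. Put
$h=\sup(k\lt k)$. If $M\ne0$ is killed by a power of $\m$, then
$\Tor_i(M,k)=0$ for $i>h$, and $\Tor_h(M,k)\ne0$ because $M$ contains a copy
of $k$. Hence $\sup(X\lt k)=\sup X+h$. But $X\lt k$ is the Frobenius twist of
the complex of vector spaces $k\lt k$. So $\sup X=0$.
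\end{proof}

We come to the descent theorem. In characteristic $p$, its first part says
that the Frobenius map is descendable in the sense of Mathew \cite{M}, with
phantom maps in place of zero maps.

\begin{theorem}\label{descent}
Let $\wgd R\le n<2q/p$, and put $c=2nq+1$.
\begin{itemize}
\item[(i)] Let $f$ be a composite of $c$ morphisms $f_i$ in $D(R)$. If every
$F^ef_i$ is phantom in $D(\Rb)$, then so is $f\lt\Rb$.
\item[(ii)] Let $g:M\to M'$ be a composite of $c^2$ homomorphisms $g_i$ of
$R$-modules. If $g_i\lt g_i=0$ in $D(R)$ for every $i$, then
$g(M)\subseteq pM'$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $B$ be the ring $\Rb$, regarded as an $R$-algebra by $r\mapsto r^q$.
Thus $F^eX=X\lt_RB$. Choose a flat resolution $\Pi$ of $B$ of length $n$ and a
lift $z\in\Pi_0$ of $1$, and put $P=\Pi\otimes_RS$. The map $S\to F^eP$ given
by $1\otimes z$ is split. Indeed, $H_0(F^e\Pi)=B\otimes_RB$, and
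multiplication gives a retraction. Let $\eta:S\to U(P)$ be given by
$z^{\otimes q}$. By (\ref{square}) and Proposition \ref{key}(i), $\eta$ stays
injective on homology after tensoring with any complex of $S$-modules.

Let $E\in D(\Rb)$. The complex $U(P)\lt_{\Rb}E$ has a filtration with $c$
quotients. In $D(R)$, each of them is a shifted direct summand of
$\Pi^{\otimes q}\lt_R(S\otimes_{\Rb}E)$, which is quasi-isomorphic to a
complex of $B$-modules. So $f_i$ becomes zero on homology after tensoring with
any of these quotients. By Lemma \ref{ghost}(i), $f\lt_R(U(P)\lt_{\Rb}E)$ is
zero on homology. By the property of $\eta$, the same holds for
$f\lt_R(S\otimes_{\Rb}E)$, and hence for $f\lt_RE$.

(ii) Lift the $g_i$ to chain maps between free resolutions truncated at length
$n$, and tensor with $S$. Call the resulting maps $\tilde g_i$. Their $q$-th
tensor powers are zero in $D(S)$. Hence $W(\tilde g_i)$ and its direct
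summands $T_j(W(\tilde g_i))$ are zero in $D(S)$. By Lemma \ref{ghost}(i), $U$
takes a composite of $c$ of the $\tilde g_i$ to a phantom map. By Proposition
\ref{key}(iii) and faithful flatness, $F^e$ takes a composite of $c$ of the
$g_i$ to a phantom map. Now (i) shows that $g\lt\Rb$ is phantom. On $H_0$ this
says that $M/pM\to M'/pM'$ is zero.
\end{proof}

\section{Koszul homology in weak global dimension three}

In this section $\wgd R\le3$, and $f_0,\dots,f_s$ are elements of $R$ with
$f_0=p$. Let $K(a)$ be the Koszul DG algebra on $f_0^a,\dots,f_s^a$, and put
$H_j(a)=H_j(K(a))$. For $b\ge a$, the \emph{transition map} $K(b)\to K(a)$ is
given by $e_i\mapsto f_i^{b-a}e_i$. We write $t$ for it and for all the maps
which it induces.

Uniformity will be essential. We say that a statement holds \emph{for
$b\gg a$} if it holds for all $b$ beyond a bound which depends only on $a$, on
$p$ and on the homological degree in question. The bound must not depend on
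$R$, on $s$ or on the $f_i$.

\begin{lemma}\label{high}
Let $j\ge5$. Then $t:H_j(b)\to H_j(a)$ is zero for $b\gg a$.
\end{lemma}
\begin{proof}
Write $K(a)=K'(a)\otimes C(a)$, where $C(a)$ is the Koszul complex on $p^a$
and $K'(a)$ is the one on $f_1^a,\dots,f_s^a$. Choose $q>j$. Let $M$ be an
$\Rb$-module, and let $4\le i\le j$. The complex $F^eH_0(K'(a))$ has flat
dimension at most $3$ over $\Rb$. So every class in
\[
H_i(K'(qa)\otimes_RM)=H_i(F^eK'(a)\otimes_{\Rb}M)
\]
comes from $F^e(\tau_{\ge1}K'(a))\lt_{\Rb}M$. By Lemma \ref{kill}, it maps to
zero in $H_i(K'(a)\otimes_RM)$. This holds for every $a$.

The homology of $C(a)$ lies in degrees $0$ and $1$ and is killed by $p^a$. So
$C(a)$ has a filtration with $2a$ quotients, each quasi-isomorphic to $M$ or
$M[1]$ for some $\Rb$-module $M$. By Lemma \ref{ghost}(i), the map
$K'(q^{2a}a)\otimes C(a)\to K(a)$ is zero on $H_j$. For $b\ge q^{2a}a$, the
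transition map factors through it.
\end{proof}

\begin{lemma}\label{idem}
Let $b\ge2a$, let $M$ be a DG $K(a)$-module, and let $Y$ be an $r$-connective
complex with $r>\sup M$. Then every morphism $Y\to K(b)\otimes_RM$ in $D(R)$
has zero composite with $t\otimes1:K(b)\otimes_RM\to K(a)\otimes_RM$.
\end{lemma}
\begin{proof}
Every morphism $Y\to M$ is zero, so it suffices to factor $t\otimes1$ through
$M$ up to homotopy. First consider the Koszul complexes on a single element
$f$, and take $M=K(a)$. The right $K(a)$-module $K(b)\otimes K(a)$ is free on
the cycles $1$ and $\epsilon=e\otimes1-f^{b-a}\otimes e$. The multiplication
map to $K(a)$ kills $\epsilon$, while
\[
(t\otimes1)(\epsilon)=f^{b-a}(e\otimes1-1\otimes e)=-d(f^{b-2a}e\otimes e).
\]
Thus $t\otimes1$ is $K(a)$-linearly homotopic to multiplication followed by
$y\mapsto1\otimes y$. Taking the tensor product over $f_0,\dots,f_s$ gives the
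same statement for the whole sequence. Finally apply $-\otimes_{K(a)}M$.
\end{proof}

\begin{lemma}\label{window}
Suppose that for $j=m+1,m+2,m+3$, the map $t:H_j(b)\to H_j(a)$ is zero for
$b\gg a$. Then $t:\tau_{\ge m+1}K(b)\to\tau_{\ge m+1}K(a)$ factors in $D(R)$
through $\tau_{\ge m+4}K(a)$ for $b\gg a$.
\end{lemma}
\begin{proof}
If $t$ is zero on $H_j$, then the composite $\tau_{\ge j}K(b)\to H_j(a)[j]$ is
zero. So $\tau_{\ge j}t$ lifts to $\tau_{\ge j+1}K(a)$. Apply this three
times.
\end{proof}

The next proposition is a uniform version of weak proregularity, in the sense
of Schenzel \cite{S}.

\begin{prop}\label{koszul}
Let $R$ be countable and $m\ge1$. Then $t:H_m(b)\to H_m(a)$ is zero for
$b\gg a$.
\end{prop}
\begin{proof}
By Lemma \ref{high} we may use descending induction on $m$. Put
\[
H(a)=H_m(a),\qquad X(a)=\tau_{\ge m}K(a),\qquad D(a)=K(a)/X(a).
\]
Then $H(a)$ and $D(a)$ are DG $K(a)$-modules, and $\sup D(a)\le m-1$. We have
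a triangle and a projection
\[
X(a)\to K(a)\to D(a)\xrightarrow{\ \delta\ }X(a)[1],
\qquad\pi:X(a)\to H(a)[m],
\]
both compatible with $t$.

For $b\gg a$ there is a morphism $\sigma:H(b)[m]\to X(a)$ with $\pi\sigma=t$.
Indeed, the obstruction is the composite
\[
H(b)[m]\to(\tau_{\ge m+1}K(b))[1]\to(\tau_{\ge m+1}K(a))[1].
\]
By the induction hypothesis and Lemma \ref{window}, it factors through an
$(m+5)$-connective complex. It is zero, since $H(b)$ has projective dimension
at most $4$ by Lemma \ref{countable}.

\medskip
\textbf{Claim.} For $b\gg a$, the morphism
$t\lt t:H(b)\lt H(b)\to H(a)\lt H(a)$ is zero.
\medskip

Choose $a'\gg2a$ and $b\gg2a'$, so that we have morphisms
$\sigma:H(a')[m]\to X(2a)$ and $\sigma':H(b)[m]\to X(2a')$ as above. Let
\[
Y=H(b)[m]\lt H(b)[m+1].
\]
This complex is $(2m+1)$-connective. Consider the composite
\[
Y\xrightarrow{\sigma'\otimes t}X(2a')\lt H(a')[m+1]
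\xrightarrow{t\otimes1}X(a')\lt H(a')[m+1].
\]
Its further composite with the map to $K(a')\otimes H(a')[m+1]$ factors
through $K(2a')\otimes H(a')[m+1]$. That composite is zero by Lemma
\ref{idem}, as $2m+1>m+1$. Hence there is a morphism
\[
\varphi:Y\to D(a')\lt H(a')[m]
\quad\text{with}\quad(\delta\otimes1)\varphi=\pm\,t\sigma'\otimes t .
\]
Next let $\psi$ be the composite
\[
Y\xrightarrow{\varphi}D(a')\lt H(a')[m]\xrightarrow{t\otimes\sigma}
D(a)\lt X(2a)\xrightarrow{1\otimes t}D(a)\lt X(a).
\]
By Lemma \ref{idem} with $M=D(a)$, the composite of $\psi$ with the map to
$D(a)\otimes K(a)$ is zero. So $\psi$ factors through $(D(a)\lt D(a))[-1]$. By
(\ref{sup}),
\[
\sup\,(D(a)\lt D(a))[-1]\le2(m-1)+3-1=2m .
\]
Therefore $\psi=0$. On the other hand, $(\pi\delta\otimes\pi)\psi$ is a shift
of $\pm\,t\lt t$. This proves the Claim.

By the Claim and Theorem \ref{descent}(ii) with $n=3$, the image of
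$H(b)\to H(a)$ lies in $pH(a)$ for $b\gg a$. Composing $a$ such maps, we find
that the image lies in $p^aH(a)$ for $b\gg a$. But $p^a=f_0^a$ kills $H(a)$.
\end{proof}

\begin{Remark}
If $\wgd R\le n$, the estimate at the end of the Claim becomes $2m+n-3$. This
is the step which fails for $n\ge4$.
\end{Remark}

\section{Nilpotent elements in weak global dimension three}

We first turn Proposition \ref{koszul} into a statement about elements. The
integer in it does not depend on the number of the $f_i$.

\begin{prop}\label{artin}
For every prime $p$ there is an integer $b\ge1$ with the following property.
Let $\wgd R\le3$, and let $f_0=p,f_1,\dots,f_s\in R$. If
$x\in(f_0^b,\dots,f_s^b)$ and $f_ix=0$ for all $i$, then $x=0$.
\end{prop}
\begin{proof}
By Lemma \ref{countable} we may assume that $R$ is countable. By Proposition
\ref{koszul} and Lemma \ref{window}, there is an integer $b$, depending only
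on $p$, such that $\tau_{\ge1}K(b)\to K(1)$ factors through $\tau_{\ge4}K(1)$.

Let $K^*=\Hom_R(K(1),R)$. It is a DG $K(1)$-module in degrees at most $0$. For
every module $M$, the group $H_0(K^*\otimes M)$ is the submodule of $M$ killed
by all the $f_i$. Let $Z$ be the DG submodule $\tau_{\ge-3}K^*$, and regard
$x$ as an element of $H_0(Z)$. Put $A=H_0(b)=R/(f_0^b,\dots,f_s^b)$. By
(\ref{sup}) we have $\sup((K^*/Z)\lt A)<0$, and so
\[
H_0(Z\lt A)=H_0(K^*\otimes A)\subseteq A .
\]
Hence $x\otimes1$ is zero in $H_0(Z\lt A)$. It follows that the class
$x\otimes1\in H_0(Z\otimes K(b))$ comes from $Z\lt\tau_{\ge1}K(b)$. Its image
in $H_0(Z\otimes K(1))$ then comes from $Z\lt\tau_{\ge4}K(1)$, which is
$1$-connective. So $x\otimes1=0$ in $H_0(Z\otimes K(1))$. The action
$Z\otimes K(1)\to Z$ takes this class to $x$. Thus $x=0$.
\end{proof}

\begin{lemma}\label{socle}
Let $(R,\m,k)$ be a local ring with $\wgd R\le3$. If $x\in\m$ and $\m x=0$,
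then $x\in\m^i$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that $x\in\m^i\setminus\m^{i+1}$, where $i\ge1$. Then $xR\cong k$, so
\[
\Tor_2(k,k)\cong\Tor_4(R/xR,R/xR)=0 .
\]
This means that the multiplication $\m\otimes\m\to\m$ is injective. In
particular $y\otimes y'=y'\otimes y$ for all $y,y'\in\m$, so
$\dim_k\m/\m^2\le1$. Choose $y$ with $\m=yR+\m^2$. The ring $R/\m^{i+1}$ is an
Artinian chain ring of length $i+1$ whose maximal ideal is generated by $y$.
Hence multiplication by $y$ gives an isomorphism $R/\m^i\cong\m/\m^{i+1}$, and
$x\equiv\varepsilon y^i$ modulo $\m^{i+1}$ for some unit $\varepsilon$. The
image of $y\otimes x$ in
\[
(\m/\m^{i+1})\otimes(\m/\m^{i+1})\cong R/\m^i
\]
is therefore $\varepsilon y^{i-1}\ne0$. Since $yx=0$, this contradicts the
injectivity of $\m\otimes\m\to\m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the nilradical of $R$ has torsion. Then there are a prime $p$ and
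a nilpotent element $x\ne0$ with $px=0$. After localizing at a prime ideal
minimal over $(0:x)$, we may assume that $(R,\m)$ is local and that $\m$ is
the radical of $(0:x)$. In particular $p\in\m$. Let $b$ be as in Proposition
\ref{artin}. Choose a power $q$ of $p$ with $q>\max(b,3)$, and put $c=3q-2$.
By Theorem \ref{A},
\begin{equation}\label{power}
\m^c\subseteq\m^{[q]}+pR .
\end{equation}

Let $f\in\m$, and let $i\ge0$ be the largest integer with $f^ix\ne0$. The
element $f^ix$ is killed by $p$ and by $f$. Proposition \ref{artin}, applied
to the sequence $p,f$, shows that $i<b$. Thus $\m^{[q]}x=0$, and (\ref{power})
gives $\m^cx=0$. Replacing $x$ by a suitable non-zero multiple, we may assume
that $\m x=0$.

Being nilpotent, $x$ lies in $\m$. By Lemma \ref{socle} and (\ref{power}),
\[
x\in\m^{cq}\subseteq\m^{[q]}+p^qR .
\]
Hence $x\in(p^b,f_1^b,\dots,f_s^b)$ for some $f_1,\dots,f_s\in\m$. The
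elements $p,f_1,\dots,f_s$ all kill $x$. By Proposition \ref{artin} we get
$x=0$, a contradiction.
\end{proof}

\end{document}
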